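\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{lem}{LEMMA}[section]
\newtheorem{theo}[lem]{THEOREM}
\newtheorem{maintheo}[lem]{MAIN THEOREM}
\theoremstyle{definition}
\newtheorem{remark}[lem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\centerline{A Short Proof of the Forn\ae ss--Stens\o nes Theorem on Dense Orbits}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Can a holomorphic germ of $(\CC^m,0)$, tangent to the identity, have an
orbit which stays in a small ball and is dense near the origin? This
question is due to D. Cerveau. Forn\ae ss and Stens\o nes [FS] showed that
the answer is no: a holomorphic map defined on a bounded domain with
Lipschitz boundary never has an orbit which is dense in an open set.
We give a short proof of their theorem. It uses only Cauchy's estimates,
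the identity theorem, Hadamard's three circles theorem and the maximum
principle.

The proof makes no use of a Lipschitz constant, so we state the result
for a larger class of domains. Say that $\Omega\subset\CC^m$ has
\emph{continuous boundary} if near each boundary point, in suitable complex
affine coordinates, $\Omega$ is given by
$\operatorname{Im}z_m<\psi(z_1,\dots,z_{m-1},\operatorname{Re}z_m)$ with
$\psi$ continuous. Lipschitz boundaries are those for which $\psi$ can be
taken to be Lipschitz.

\begin{maintheo}
Let $\Omega$ be a bounded domain in $\CC^m$ with Lipschitz, or merely
continuous, boundary, and let $F:\Omega\to\CC^m$ be holomorphic. If
$\{p_n\}_{n\geq0}\subset\Omega$ satisfies $p_{n+1}=F(p_n)$ for all $n$, then
there is no nonempty open set $V\subset\Omega$ in which $\{p_n\}\cap V$ is
dense.
\end{maintheo}

As in [FS], the map $F$ may be unbounded, may have any rank, and need not
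send $\Omega$ into itself. Some assumption on the boundary is required,
since [FS, Theorem 1.2] exhibits a dense orbit in a bounded domain
biholomorphic to the ball.

The proof in [FS], the only earlier one known to us, has two halves. The
first extends all iterates of $F$ holomorphically to $V$. It rests on a
description of the envelope of holomorphy of a Lipschitz graph domain and
on Demailly's theorem [D] that bounded pseudoconvex Lipschitz domains are
hyperconvex. The second studies limits of iterates. It divides into three
cases according to their eigenvalues, and in one case uses the Lie group
structure of the automorphism group of a bounded domain. We take from [FS]
the plan of first extending the iterates, and the device of translating a
map slightly into $\Omega$. We replace the arguments in both halves, the
first by the following statement.

\begin{theo}
Let $\Omega\subset\CC^m$ be a domain with continuous boundary, let
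$V\subset\CC^m$ be open, and let $f:V\to\CC^m$ be a holomorphic map with
$f(V)\subset\overline\Omega$ and $f^{-1}(\Omega)$ dense in $V$. Then for
every holomorphic function $h$ on $\Omega$, the function $h\circ f$ extends
holomorphically from $f^{-1}(\Omega)$ to $V$.
\end{theo}

Section 2 proves Theorem 1.2 by summing one Laurent series. The method,
which is to substitute $w+1/w$ and interpolate between two bounds for the
coefficients, goes back to Bernstein's work on separately analytic
functions [B]; see [JP] for the cross theorems which grew out of it.

\bigskip

Section 3 proves the Main Theorem. A dense orbit must return to a fixed
closed ball in $V$ with bounded gaps. This is a standard consequence of
equicontinuity in topological dynamics (compare [GH], [R]), and we include
the proof. The closure of the orbit is then a finite union of holomorphic
images of that ball, and the maximum principle gives a contradiction at its
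point farthest from the origin. No limits of iterates are taken and there
are no cases.

\section{Proof of Theorem 1.2}

We write $\BB(a,\rho)$ for the open Euclidean ball with center $a$ and
radius $\rho$.

Since $f^{-1}(\Omega)$ is dense, any two local extensions of $h\circ f$
agree where both are defined. So it is enough to extend $h\circ f$ near a
given point $a\in V$ with $f(a)\in\partial\Omega$.

In the coordinates which describe $\Omega$ near $f(a)$, the points of
$\overline\Omega$ satisfy $\operatorname{Im}z_m\leq\psi$. Hence, if $\nu$ is
a small positive multiple of $(0,\dots,0,-i)$ and $R>0$ is small, then
$\BB(a,3R)\subset V$ and
\begin{equation}
f(z)+t\nu\in\Omega\qquad\text{for } z\in\BB(a,3R),\ 0<t\leq1.
\end{equation}
Pick $b\in f^{-1}(\Omega)$ with $\|b-a\|<R$, and let $B_\rho$ denote the
closed ball with center $b$ and radius $\rho$. Then $a$ is interior to
$B_R$, and $B_{2R}\subset\BB(a,3R)$. Pick $0<r<R$ with
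$f(B_r)\subset\Omega$, and define $\lambda\in(0,1)$ by
$R=r^\lambda(2R)^{1-\lambda}$. The three circles theorem, applied on each
complex line through $b$, says that
\begin{equation}
\max_{B_R}|c|\leq\Big(\max_{B_r}|c|\Big)^{\lambda}
\Big(\max_{B_{2R}}|c|\Big)^{1-\lambda}
\end{equation}
for every function $c$ holomorphic near $B_{2R}$.

\medskip

Fix $s$ with $1<s<2^\lambda$. For $\epsilon>0$ put
$$
\phi(w)=\epsilon\Big(s+\frac1s-w-\frac1w\Big),\qquad
H(z,w)=h\big(f(z)+\phi(w)\nu\big).
$$
The function $H$ is holomorphic on the open set $D$ of all $(z,w)$ with
$z\in V$, $w\neq0$ and $f(z)+\phi(w)\nu\in\Omega$. Note that $\phi(s)=0$,
that $\phi$ is real and positive on the unit circle $T$ and on $[1,s)$, and
that $|\phi|\leq5\epsilon$ on the annulus $A=\{1/2\leq|w|\leq2\}$. By (1)
and the compactness of $f(B_r)\subset\Omega$, we can therefore fix
$\epsilon$ so small that $D$ contains the three sets
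$$
B_{2R}\times T,\qquad B_r\times A,\qquad B_{2R}\times[1,s).
$$
The first two are compact, so $|H|\leq M$ on them for some $M$.

\medskip

The coefficients
$$
c_k(z)=\frac1{2\pi i}\int_T H(z,w)\,w^{-k-1}\,dw,\qquad k\in\ZZ,
$$
are holomorphic near $B_{2R}$, and $|c_k|\leq M$ on $B_{2R}$. For
$z\in B_r$ they are the Laurent coefficients of $H(z,\cdot)$ on $A$, so
Cauchy's estimates give $|c_k|\leq M2^{-|k|}$ on $B_r$. By (2),
$|c_k|\leq M2^{-\lambda|k|}$ on $B_R$. Since $s<2^\lambda$, the series
$$
G(z,w)=\sum_{k\in\ZZ}c_k(z)\,w^k
$$
converges uniformly on $B_R\times[1,s]$.

For fixed $w\in[1,s)$, the functions $G(\cdot,w)$ and $H(\cdot,w)$ are
holomorphic in $\BB(b,R)$ and agree on $B_r$. Hence they agree in
$\BB(b,R)$. Letting $w\to s$, we get $G(z,s)=h(f(z))$ at every
$z\in\BB(b,R)$ with $f(z)\in\Omega$. So $G(\cdot,s)$ is the required
extension near $a$. \qed

\section{Proof of the Main Theorem}

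Suppose that $\{p_n\}\cap V$ is dense in a nonempty open set
$V\subset\Omega$. The $p_n$ are distinct, because a repetition would make
the orbit finite. Every tail of the orbit is still dense in $V$, because $V$
has no isolated points. After discarding finitely many terms and shrinking
$V$, we may therefore take $V=\BB(p_0,2\rho)$. Let
$K=\overline{\BB(p_0,\rho)}$, and let $X$ be the closure of the orbit, a
compact subset of $\overline\Omega$.

\begin{lem}
For each $n\geq0$ there is a holomorphic map $f_n:V\to\CC^m$ such that
$f_n(V)\subset X$ and $f_n(p_k)=p_{k+n}$ whenever $p_k\in V$.
\end{lem}

\noindent{\bf Proof of the Lemma:}
The first property follows from the second by density. Let $f_0$ be the
identity. If $f_n$ has been found, then $f_n^{-1}(\Omega)$ contains every
$p_k\in V$, so it is dense in $V$. By Theorem 1.2, applied to the components
of $F$, the map $F\circ f_n$ has a holomorphic extension $f_{n+1}$ to $V$.
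For $p_k\in V$ we have $f_{n+1}(p_k)=F(p_{k+n})=p_{k+n+1}$. \qed

\begin{lem}
There is an integer $N$ such that, whenever $p_k\in K$, one of the points
$p_{k+1},\dots,p_{k+N}$ lies in $K$.
\end{lem}

\noindent{\bf Proof of the Lemma:}
The $f_n$ are uniformly bounded on $V$. By Cauchy's estimates there is a
$\delta>0$ such that $\|f_n(z)-f_n(z')\|<\rho/2$ for all $n$ and all
$z,z'\in K$ with $\|z-z'\|<\delta$. Cover $K$ by finitely many balls
$\BB(p_j,\delta)$ with $p_j\in K$. For each of these $j$, the density of
tails gives an $n_j\geq1$ with $\|p_{j+n_j}-p_0\|<\rho/2$. Let $N$ be the
largest of the $n_j$. If $p_k\in K$, then $p_k\in\BB(p_j,\delta)$ for one of
these $j$, and
$$
\|p_{k+n_j}-p_0\|\leq\|f_{n_j}(p_k)-f_{n_j}(p_j)\|+\|p_{j+n_j}-p_0\|<\rho.
$$
So $p_{k+n_j}\in K$. \qed

\bigskip

\noindent{\bf Proof of the Theorem:}
Given $n$, let $k\leq n$ be the largest index with $p_k\in K$; there is one
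since $p_0\in K$. Then $p_n=f_{n-k}(p_k)$, and $n-k<N$ by Lemma 3.2. So the
orbit lies in the compact set $f_0(K)\cup\dots\cup f_{N-1}(K)$, and hence
$$
X=f_0(K)\cup\dots\cup f_{N-1}(K).
$$

Let $x$ be a point of $X$ of largest norm, and write $x=f_j(z)$ with
$z\in K\subset V$. Since $f_j(V)\subset X$, the modulus of the holomorphic
function $\langle f_j,x\rangle$ attains its maximum over $V$ at $z$. Hence
$\langle f_j,x\rangle\equiv\|x\|^2$, and
$\|f_j-x\|^2=\|f_j\|^2-\|x\|^2\leq0$ on $V$. Thus $p_{k+j}=x$ for each of the
infinitely many $k$ with $p_k\in V$. This contradicts the fact that the
$p_n$ are distinct. \qed

\begin{remark}
The boundary of $\Omega$ enters only through Lemma 3.1. If
$\det F'\not\equiv0$, as in Cerveau's question, that lemma can be proved
without Section 2, for any bounded domain with
$\Omega=\operatorname{int}\overline\Omega$.

Indeed, suppose inductively that $f_n$ exists and that
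$Z=\{\det f_n'=0\}$ is not all of $V$. By the inverse function theorem,
$f_n(V\setminus Z)$ is open. It is contained in $\overline\Omega$, hence in
$\Omega$. So $F\circ f_n$ is holomorphic on $V\setminus Z$, and by density
its values lie in $X$. Riemann's theorem on removable singularities extends
it to a holomorphic map $f_{n+1}$ on $V$, which by continuity equals
$F\circ f_n$ on all of $f_n^{-1}(\Omega)$. Finally, $\det F'$ does not vanish
identically on the open set $f_n(V\setminus Z)$, so
$\det f_{n+1}'\not\equiv0$.

The conclusion of the Main Theorem therefore holds for such $\Omega$ and
$F$ as well. This includes the case of maps with discrete fibers on such
domains, which is stated without proof in [FS, Remark 5.4].
\end{remark}

\end{document}
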